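\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}

\title{Singular kernels and the Farmer--Sidorowich law\\ for forecasting chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From $n$ steps of one orbit of an unknown $\beta$-smooth dynamical system, we build an interpolating map whose $T$-th iterate forecasts with error at most $n^{-\beta/D+o(1)}e^{\lambda T}$, for all $T$ at once and with probability tending to one. Here $D$ is the dimension and $\lambda>0$ the top Lyapunov exponent of an arbitrary invariant measure. This establishes the scaling law conjectured by Farmer and Sidorowich, and we show that no method improves on it in general.
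\end{abstract}

\section{Introduction}

How far ahead can a chaotic system be predicted from its own past? Lorenz \cite{Lor} proposed to look for the closest earlier state and to copy what followed it. Farmer and Sidorowich \cite{FS87} replaced this analogue by a local polynomial fit. On heuristic and numerical grounds, they and Casdagli argued \cite{FS88,Cas} that a one-step model with approximation order $\beta$, learned from $n$ observations and iterated $T$ times, should have an error of order
\begin{equation}\label{law}
n^{-\beta/D}\,e^{\lambda T}.
\end{equation}
Here $D$ is the dimension of the attractor and $\lambda$ is the top Lyapunov exponent. The point of \eqref{law} is that $\beta$ multiplies the first exponent and not the second. A fit of order $\beta$ should therefore see $\beta$ times further into the future than the method of analogues.

To our knowledge, \eqref{law} has not been proved for general systems when $\beta>1$. There are two obstacles. The first concerns a single step. For locally constant fits, the error is governed by recurrence rates \cite{Bos,BS}; see also \cite{BGS} for such fits in delay coordinates. For noiseless regression with an arbitrary i.i.d.\ design in $\R^d$, the $L_1$ rate $n^{-\beta/d}$ was obtained in \cite{KK} for $\beta\le1$. The analyses of higher order fits in \cite{BDKKW,KS} require a design density bounded away from zero. An orbit, however, is a dependent sequence on a fractal set, and the local design matrices can be arbitrarily ill-conditioned.

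The second obstacle is more serious. After one step, the forecast has left the attractor. The data say little about the map there, and a model that fits them perfectly may amplify errors faster than the true system. Indeed, the top exponent of a reconstructed system can exceed $\lambda$ \cite{DG}. Berry and Das \cite{BD} control iterated forecasts through the exponent of the reconstructed system and study its excess over $\lambda$, which they call the stability gap. They do not give rates in $n$.

We overcome both obstacles with an idea from the literature on benign overfitting. Extending \cite{She,BRT}, Chhor, Sigalla and Tsybakov \cite{CST} showed that a local polynomial estimator with a singular kernel interpolates the data and still exploits smoothness of any order. Noise forces them to take a weak singularity and a bandwidth. Without noise, we can take the kernel $\|u\|^{-2\beta}$ and no bandwidth. The resulting estimator comes with a computable bound $R(x)$ on its error at every point $x$. Because the kernel is homogeneous, one step of the dynamics increases $R$ by at most a constant factor. Thus $R$ behaves like a distance to the attractor and tells us when a forecast has to be corrected. Our main results are the following.
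\begin{itemize}
\item[(i)] An explicit interpolating map attains \eqref{law}, up to a factor $n^{o(1)}$, for every $\beta>1$ and every invariant measure. No mixing, hyperbolicity or regularity of the measure is needed, and neither $D$ nor $\lambda$ has to be known.
\item[(ii)] No forecasting method improves on the exponents in \eqref{law} for all systems.
\end{itemize}
Along the way, we find the exact minimax rates of noiseless H\"older regression under arbitrary design, for all orders of smoothness and all moments of the error.

Several of our tools have a history elsewhere. Singular weights in moving least squares go back to \cite{LS}. Our $R$ is a regularized form of the growth function of \cite{BDL}, and our weights are a variant of the minimal formulas of \cite{DS}. Their link with least squares is Elfving's argument \cite{Elf}. The determinant argument for Theorem \ref{one}(i) is that of barycentric spanners \cite{AK}. Moving a state back towards the data is a familiar heuristic in noise reduction \cite{GHKSS} and in learned simulators \cite{PZB}. What we add is the behavior of $R$ under the dynamics, and a rule that makes corrections so rare that they do not affect the exponent.

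\section{Preliminaries}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or operator norm and $|\cdot|_1$ for the $\ell_1$ norm. The closed ball in $\R^d$ with center $x$ and radius $r$ is $\B(x,r)$, and $\B=\B(0,1)$. The $T$-th iterate of a map $f$ is $f^T$, and $\nabla f$ is its Jacobian matrix. Unless stated otherwise, $C,C_0,C_1$ are constants depending only on $d$ and on the parameters $\beta,L$ below. The value of $C$ may change at each occurrence.

\subsection{H\"older classes of maps}

Let $\beta>0$ and let $\ell$ be the largest integer strictly below $\beta$. The class $\Sigma(\beta,L)$ consists of the scalar or vector functions on $\R^d$ whose partial derivatives of orders $0,\dots,\ell$ are bounded by $L$, those of order $\ell$ being $(\beta-\ell)$-H\"older with constant $L$. We put $\gamma=\min(\beta,2)$.

Let $U(u)=(u^s/s!)_{|s|\le\ell}\in\R^M$, where $s$ runs over multi-indices and $M=\binom{\ell+d}{d}$. By the binomial formula,
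\begin{equation}\label{shift}
U(u+v)=A_vU(u),
\end{equation}
where the entries of the matrix $A_v$ are polynomials in $v$. If $\beta>1$, let $Jv\in\R^M$ be the vector with $v$ in the coordinates $|s|=1$ and zeros elsewhere. Then, for bounded $v$,
\begin{equation}\label{quad}
|U(v)-U(0)-Jv|_1\le C\|v\|^2.
\end{equation}

\subsection{Model}

We observe a record $X_1,\dots,X_{n+1}$ of an orbit $X_{i+1}=f(X_i)$ and wish to predict $X_{n+1+T}$ for $T\ge1$. The record gives $n$ pairs $(X_i,Y_i)$ with $Y_i=f(X_i)$. Our assumptions involve two positive numbers $D$ and $\lambda$.

\medskip
\noindent{\bf Assumption (A1).} {\it The map $f:\R^d\to\R^d$ belongs to $\Sigma(\beta,L)$ with $\beta>1$. The law $\mu$ of $X_1$ is $f$-invariant and supported in $\B$.}

\medskip
\noindent{\bf Assumption (A2).} {\it $\limsup_{h\to0}\log\mu(\B(x,h))/\log h\le D$ for $\mu$-almost all $x$.}

\medskip
\noindent{\bf Assumption (A3).} {\it $\limsup_{T\to\infty}T^{-1}\log\|\nabla f^T(x)\|\le\lambda$ for $\mu$-almost all $x$.}

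\medskip
If $\mu$ is exact dimensional, $D$ can be its information dimension. If $\mu$ is ergodic and chaotic, $\lambda$ can be its top Lyapunov exponent.

The model covers scalar time series in delay coordinates. Let $g$ be a $C^\beta$ map of a compact smooth manifold and let $\Phi$ be a $C^\beta$ embedding of it into $\B$, such as a delay embedding \cite{Tak}. Take a $C^\beta$ left inverse $\Psi$ of $\Phi$, defined near the image of $\Phi$. Let
\begin{equation}\label{embed}
f=\Phi\circ g\circ\Psi
\end{equation}
near this image, and extend $f$ by a smooth cutoff. On the image, $\nabla f^T=\nabla\Phi\,\nabla g^T\,\nabla\Psi$. Hence (A3) holds with the exponent of the hidden system $g$.

\section{Local polynomial estimators with a singular kernel}

In this section and the next, $X_1,X_2,\dots$ are arbitrary points of $\B$, and $Y_i=f(X_i)$ with $f\in\Sigma(\beta,L)$, $\beta>0$. For $x\in\R^d$ and $w\in\R^k$, set
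\[
c(x,w)=\sum_{i=1}^k|w_i|\,\|X_i-x\|^\beta+\Big|U(0)-\sum_{i=1}^kw_iU(X_i-x)\Big|_1,
\qquad R_k(x)=\min_{w\in\R^k}c(x,w).
\]
This is a linear program. Whenever a program has several solutions, we take the one of least Euclidean norm. Note that $R_{k+1}\le R_k\le R_0=1$.

\begin{defi}
Let $W(x)$ minimize $c(x,\cdot)$ over $\R^n$. The one-step estimator is $f_n(x)=\sum_{i=1}^nW_i(x)Y_i$.
\end{defi}

This is a local polynomial estimator with a singular kernel as in \cite{CST}, with a ridge term and with reweighted observations.

\begin{lem}\label{ls}
Let $K(u)=\|u\|^{-2\beta}$ and $x\notin\{X_1,\dots,X_n\}$. There are nonnegative numbers $\pi_i,\pi_s'$ with total sum one, not depending on the $Y_i$, such that $f_n(x)=\hat\theta U(0)$ for every minimizer $\hat\theta$ of
\[
\sum_{i=1}^n\pi_i\,\|Y_i-\theta U(X_i-x)\|^2K(X_i-x)+\sum_{|s|\le\ell}\pi_s'\|\theta_s\|^2
\]
over matrices $\theta$ with columns $\theta_s$.
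\end{lem}

The value of the program controls the error everywhere.

\begin{lem}\label{err}
For all $g\in\Sigma(\beta,L)$, $x$ and $w$, we have $\|g(x)-\sum_iw_ig(X_i)\|\le C\,c(x,w)$. In particular, $\|f_n(x)-f(x)\|\le CR_n(x)$, and $f_n(X_i)=Y_i$ for $i\le n$.
\end{lem}

The next lemma says that $R_k$ behaves like the distance to an invariant set.

\begin{lem}\label{dist}
Let $\beta>1$, $k\ge1$ and $x,y\in\B(0,2)$. There is $C_1\ge2$ such that:
\begin{itemize}
\item[(a)] $R_k(y)\le C_1(R_k(x)+\|x-y\|)$;
\item[(b)] $R_{k+1}(f(x))\le C_1R_k(x)$, provided that $X_{i+1}=f(X_i)$ for $i\le k$;
\item[(c)] $\min_{i\le k}\|X_i-x\|^\beta\le C_1R_k(x)$.
\end{itemize}
\end{lem}

\section{One-step prediction under arbitrary design}

We now show that $R$ is small at most points of any sequence, however degenerate its geometry.

\begin{thm}\label{one}
(i) Let $G\subseteq\B$ be covered by $N$ balls of radius $h\le1/2$. For any sequence $(X_t)$, the number of $t$ such that $X_t\in G$ and $R_{t-1}(X_t)>C_0h^\beta$ is at most $CN\log(1/h)$.

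(ii) Let $X,X_1,\dots,X_n$ be i.i.d.\ with an arbitrary law on $\B$, and let $q>0$. Then
\[
\E\|f_n(X)-f(X)\|^q\le C\,n^{-\min(1,\,q\beta/d)},
\]
where $C$ depends also on $q$. No estimator has a smaller order of risk uniformly over these laws and over $f\in\Sigma(\beta,L)$.
\end{thm}

\begin{cor}\label{stat}
Let $(X_t)$ be stationary with marginal law $\mu$, and let $G,N,h$ be as above. For $1\le j\le k$,
\[
\Pr\big(R_k(X_{k+j})>C_0h^\beta\big)\le1-\mu(G)+\frac{CN\log(1/h)}{\lfloor k/j\rfloor}.
\]
\end{cor}

\noindent{\bf Remark 1.} For $q\ne d/\beta$, the rate in (ii) can also be derived for an interpolant chosen inside the H\"older ball, by covering arguments as in \cite{AB}. At $q=d/\beta$ these lose a logarithm. Part (ii) removes it, and does so with a linear estimator. It also shows that rare events dominate the high moments of the error under a general design. For this reason, we state \eqref{law} in probability.

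\section{Optimal iterated forecasts}

We return to the model (A1). Let $n\ge3$, $a=\log n$ and $m=n-\lceil\log^2n\rceil$. Before applying $f_n$ to a point $x$, we perform two operations.
\begin{enumerate}
\item We look for a nearby point that the data explain better. Let $(w,v)\in\R^m\times\R^d$ minimize
\begin{equation}\label{proj}
\sum_{i=1}^m|w_i|\,\|X_i-x\|^\beta+\Big|U(0)+Jv-\sum_{i=1}^mw_iU(X_i-x)\Big|_1+\frac{|v|_1}{a^2},
\end{equation}
and put $z(x)=x+v$.
\item We move there only if the gain is large. Set $P_n(x)=z(x)$ if
\begin{equation}\label{rule}
R_n(x)\ge aR_m(z(x))+\|z(x)-x\|/a,
\end{equation}
and $P_n(x)=x$ otherwise.
\end{enumerate}
With $\Pi$ denoting the projection onto $\B(0,2)$, our model of the dynamics is
\[
F_n=\Pi\circ f_n\circ P_n.
\]
It depends only on the record and on $\beta$, and one evaluation takes at most four linear programs. Since $R_n(X_i)=0$, rule \eqref{rule} gives $P_n(X_i)=X_i$, so $F_n(X_i)=X_{i+1}$ for $i\le n$.

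The point $z(x)$ is useful as soon as some well explained point $y$ lies near $x$. Later, $y$ will be the unknown true state.

\begin{lem}\label{corr}
Let $y\in\B$, $R_m(y)\le\eps$ and $\|x-y\|=\delta$, where $a^2(\delta+\eps^{1/\beta})^{\gamma-1}\le1$. Then
\[
aR_m(z(x))+\|z(x)-x\|/a\le C(\delta/a+a\eps).
\]
\end{lem}

\begin{thm}\label{main}
Let Assumptions (A1)--(A3) hold. Then, for every $\eta>0$,
\[
\lim_{n\to\infty}\Pr\Big(\|F_n^T(X_{n+1})-X_{n+1+T}\|\le n^{-\beta/D+\eta}e^{\lambda T}\ \text{ for all }T\ge1\Big)=1.
\]
\end{thm}

In particular, the forecast error tends to zero in probability, uniformly up to the horizon $(\beta/(D\lambda)-\eta)\log n$. By \eqref{embed}, this holds in delay coordinates with the exponent of the hidden system, so no stability gap appears.

\medskip
\noindent{\bf Remark 2.} A correction may multiply the error by a constant, so correcting at every step could change the exponent. Under \eqref{rule}, a correction divides $R$ by $\log n$, whereas by Lemma \ref{dist} one step multiplies it by at most a constant. Corrections of significant size thus occur in a fraction $O(1/\log\log n)$ of the steps. Between them, the error follows the linearization of the true system.

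\medskip
The law cannot be improved. A forecasting rule is any sequence of measurable functions $\widehat X_n$ of the record $(X_1,\dots,X_{n+1})$.

\begin{thm}\label{lower}
Let $\beta>1$, $D\ge1$, $d=2\lceil D\rceil$, and let $b\ge2$ be an integer. There are $L,c>0$ with the following property. For every $\eta>0$, every sequence of integers $T_n\ge1$ with $b^{T_n}\le n^{\beta/D}$ for large $n$, and every forecasting rule, there is a system $(f,\mu)$ satisfying (A1)--(A3) with $\lambda=\log b+\eta$ such that
\[
\limsup_{n\to\infty}\Pr\Big(\|\widehat X_n-X_{n+1+T_n}\|\ge n^{-\beta/D-\eta}\,b^{T_n}\Big)\ge c.
\]
\end{thm}

Note that $D$ need not be an integer and that the system does not depend on $n$.

\section{Conclusion}

The scaling law \eqref{law} is attainable for every smooth system and every invariant measure, and its exponents are optimal over this class. The singular kernel is used twice. It gives the one-step rate without a bandwidth or a condition on the design, and its error bound is compatible with the dynamics. Our results concern exact observations and a given $\beta$, and they identify the exponents rather than the factor $n^{o(1)}$. They apply to the map $F_n$. We do not claim that the unweighted nearest neighbor fit of \cite{FS87}, iterated without corrections, obeys the same law in this generality.

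\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ls}]
Put $r(w)=U(0)-\sum_iw_iU(X_i-x)$, $W=W(x)$ and $R=R_n(x)>0$. Define $\pi_i=|W_i|\|X_i-x\|^\beta/R$ and $\pi_s'=|r_s(W)|/R$. Regard the ridge terms as observations of the $\theta_s$ with value $0$. The unbiased linear estimators of $\theta U(0)$ then have coefficients $(w,r(w))$. By the Gauss--Markov theorem, least squares corresponds to the unique $w$ that minimizes
\[
\sum_iw_i^2\|X_i-x\|^{2\beta}/\pi_i+\sum_sr_s(w)^2/\pi_s',
\]
where observations of weight zero must have coefficient zero. By the Cauchy--Schwarz inequality, this sum is at least $c(x,w)^2\ge R^2$. It equals $R^2$ at $w=W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{err}]
Let $\theta$ have columns $\partial^sg(x)$. Taylor's formula gives $g(X_i)=\theta U(X_i-x)+\rho_i$ with $\|\rho_i\|\le C\|X_i-x\|^\beta$. Hence
\[
g(x)-\sum_iw_ig(X_i)=\theta\Big(U(0)-\sum_iw_iU(X_i-x)\Big)-\sum_iw_i\rho_i,
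\]
and the bound follows. Taking weight one on $X_i$ shows that $R_n(X_i)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dist}]
Let $w$ attain $R_k(x)$.

(a) If $\|X_i-x\|\le\|x-y\|$ for some $i\le k$, then weight one on $X_i$ gives $R_k(y)\le C\|x-y\|$. Otherwise $\|X_i-y\|\le2\|X_i-x\|$ for all $i\le k$, and by \eqref{shift},
\[
U(0)-\sum_iw_iU(X_i-y)=U(0)-U(x-y)+A_{x-y}\Big(U(0)-\sum_iw_iU(X_i-x)\Big).
\]
Thus $c(y,w)\le C(c(x,w)+\|x-y\|)$.

(b) At the point $f(x)$, give weight $w_i$ to $X_{i+1}$. As $\|X_{i+1}-f(x)\|\le C\|X_i-x\|$, the first term of the cost is at most $Cc(x,w)$. The second term is $|g(x)-\sum_iw_ig(X_i)|_1$, where $g=U(f(\cdot)-f(x))$. The coordinates of $g$ are products of bounded H\"older functions, so $g\in\Sigma(\beta,C)$ and Lemma \ref{err} applies.

(c) If $R_k(x)\le1/2$, the coordinate $s=0$ gives $\sum_i|w_i|\ge1/2$, so $\min_i\|X_i-x\|^\beta\le2R_k(x)$. Otherwise use $\|X_i-x\|\le3$.
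\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(i) Assign each point of $G$ to one of the balls containing it, and consider the $X_t$ assigned to a fixed ball. We maintain a basis of $\R^M$, starting from $h^\beta$ times the canonical basis. When $X_t$ arrives, expand $U(X_t)$ in the current basis. If some coefficient exceeds $2$ in absolute value, replace the corresponding basis vector by $U(X_t)$. This at least doubles the absolute determinant, which starts at $h^{\beta M}$ and never exceeds $C$. So there are at most $C\log(1/h)$ replacements.

At any other time, $|U(X_t)-\sum_iw_iU(X_i)|_1\le2Mh^\beta$ for some $w$ with $|w|_1\le2M$, supported on earlier points of the same ball. Applying $A_{-X_t}$, we get $c(X_t,w)\le C_0h^\beta$. Summing over the balls proves (i).

(ii) Given any $X_1,\dots,X_{n+1}\in\B$, let $r_i$ be the value of the program at $X_i$ based on the other $n$ points. We claim that
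\begin{equation}\label{loo}
\sum_{i=1}^{n+1}r_i^{d/\beta}\le C.
\end{equation}
Consider the dyadic subcubes of $[-2,2)^d$. Call $i$ \emph{exposed} in a cube $Q\ni X_i$ if $U(X_i)$ is not a combination of the vectors $U(X_j)$, $j\ne i$, $X_j\in Q$, with coefficients of $\ell_1$ norm at most $M+2$. At most $M$ indices are exposed in a given cube. To see this, choose among the $U(X_j)$, $X_j\in Q$, a basis of their span with maximal volume. By Cramer's rule, all the others have coefficients in $[-1,1]$.

If $i$ is not exposed in $Q\ni X_i$, then $r_i^{d/\beta}\le C\,{\rm vol}(Q)$. So, when $r_i>0$, there is a largest cube $Q_i$ in which $i$ is exposed. Looking at its parent, or using $r_i\le1$ if it has none, we get $r_i^{d/\beta}\le C\,{\rm vol}(Q_i)$.

By equivalence of norms on polynomials of degree at most $\ell$, there is $j_0=j_0(\ell,d)$ with the following property. If a subset $S$ of a cube $Q$ meets all its subcubes of relative side $2^{-j_0}$, then $\sup_Q|p|\le2\sup_S|p|$ for all such polynomials $p$. By duality, every $U(x)$, $x\in Q$, is then a combination of vectors $U(y)$, $y\in S$, with $\ell_1$ norm at most $2$. Since $i$ is exposed, one of these subcubes of $Q_i$ contains no $X_j$ with $j\ne i$. One of its children contains no data point at all.

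Let $H_i$ be the maximal dyadic cube without data points that contains this child. Then $Q_i$ is one of the $j_0+1$ nearest ancestors of $H_i$. Each cube therefore equals $H_i$ for at most $M(j_0+1)$ indices, and ${\rm vol}(Q_i)\le C\,{\rm vol}(H_i)$. Distinct maximal empty cubes are disjoint, and \eqref{loo} follows.

By exchangeability, $\E R_n(X)^{d/\beta}\le C/n$. The upper bound follows from Lemma \ref{err}, with Jensen's inequality if $q\le d/\beta$ and with $R_n\le1$ otherwise.

For the lower bound, take the uniform law on $2n$ points at mutual distances at least $n^{-1/d}/C$. Let $f$ be a sum of disjoint bumps at these points, with height $n^{-\beta/d}/C$ and independent random signs. With probability at least $1/2$, the sign at $X$ is not observed, which gives the order $n^{-q\beta/d}$. A law with two atoms, one of mass $1/(n+1)$, and bumps of constant height give the order $1/n$ in the same way.
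\end{proof}

\begin{proof}[Proof of Corollary \ref{stat}]
Apply Theorem \ref{one}(i) to $X_j,X_{2j},\dots,X_{\lfloor k/j\rfloor j}$. By stationarity, and since adding points decreases $R$, each term of this sequence is counted with probability at least $\Pr(X_{k+j}\in G,\ R_k(X_{k+j})>C_0h^\beta)$. It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
Let $S$ be the minimum of \eqref{proj} and let $\rho=\min_{i\le m}\|X_i-x\|$. By Lemma \ref{dist}(c), $\rho\le\delta+C\eps^{1/\beta}$. Hence $a^2\rho^{\gamma-1}\le C$ and $a^2\rho\le C$. Take weight one on the nearest point $X_i$, together with $v=X_i-x$. By \eqref{quad},
\begin{equation}\label{S1}
S\le C(\rho^\gamma+\rho/a^2)\le C\rho/a^2.
\end{equation}
We next show that
\begin{equation}\label{S2}
S\le C(\delta/a^2+\eps).
\end{equation}
If $\rho\le2\delta$, this follows from \eqref{S1}. Otherwise $\|X_i-x\|\le2\|X_i-y\|$ for all $i\le m$. Take $v=y-x$ and the weights attaining $R_m(y)$. By \eqref{shift}, the vector in the second term of \eqref{proj} equals
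\[
U(0)+Jv-U(v)+A_v\Big(U(0)-\sum_iw_iU(X_i-y)\Big).
\]
So $S\le C(\eps+\delta^2+\delta/a^2)$. This gives \eqref{S2}, because $a^2\delta\le1$.

Now let $(w,v)$ be the minimizer and $z=x+v$. We have $\|v\|\le a^2S\le C\rho$. It follows that $\|X_i-z\|\le C\|X_i-x\|$ for all $i\le m$, and that $\|v\|^2\le C\rho a^2S\le CS$. Moreover,
\[
U(0)-\sum_iw_iU(X_i-z)=A_{-v}\Big(U(v)-\sum_iw_iU(X_i-x)\Big),
\]
and by \eqref{quad} this vector has norm at most $C(S+\|v\|^2)$. Thus $R_m(z)\le c(z,w)\le CS$. We conclude that $aR_m(z)+\|v\|/a\le CaS$, and we apply \eqref{S2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\eta<\beta/(5D)$. It is enough to prove the claim with $7\eta$ in place of $\eta$. Throughout, $n$ is large. Put
\[
T_*=\Big\lceil\frac{\beta\log n}{D\lambda}\Big\rceil,\qquad\eps=n^{-\beta/D+3\eta},
\]
and, for $t\ge0$,
\[
y_t=X_{n+1+t},\quad x_t=F_n^t(y_0),\quad z_t=P_n(x_t),\quad\delta_t=\|x_t-y_t\|,\quad\Delta_t=\max(\delta_t,a^3\eps).
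\]

{\it Step 1: the true orbit is well explained.} We show that, with probability tending to one,
\begin{equation}\label{good}
R_m(y_t)\le\eps\quad\text{for all }0\le t\le T_*.
\end{equation}
Choose $D<D'<D''$ with $\beta/D''\ge\beta/D-\eta$. Let $h=n^{-1/D''}$ and $G=\{x\in\B:\mu(\B(x,h/2))\ge h^{D'}\}$. By (A2), $\mu(G)\to1$. A maximal subset of $G$ with mutual distances above $h$ has at most $h^{-D'}$ points, so that many balls of radius $h$ cover $G$.

Let $k=n-2\lceil\log^2n\rceil$, and call $t$ bad if $R_k(y_t)>C_0h^\beta$. By Corollary \ref{stat}, each $t\le T_*$ is bad with probability at most
\[
1-\mu(G)+O\big(n^{D'/D''-1}\log^3n\big)=o(1).
\]
By Markov's inequality, with probability tending to one, $0$ is not bad and at most $\eta\log n/\log C_1$ times $t\le T_*$ are bad. On this event, for each $t\le T_*$ there is $0\le s\le\min(t,\eta\log n/\log C_1)$ such that $t-s$ is not bad. As $k+s\le m$, Lemma \ref{dist}(b) gives
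\[
R_m(y_t)\le R_{k+s}(y_t)\le C_1^sR_k(y_{t-s})\le n^\eta C_0h^\beta\le\eps.
\]

From now on we assume \eqref{good}. Let $\tau$ be the smaller of $T_*$ and the first time at which $\delta_t>n^{-\eta}$. For $t<\tau$ we have $\Delta_t\le n^{-\eta}$.

\smallskip
{\it Step 2: one step of the forecast.} Let $t<\tau$. Lemma \ref{corr} applies with $x=x_t$ and $y=y_t$. Whether or not \eqref{rule} holds at $x_t$, it yields
\begin{equation}\label{both}
R_n(z_t)\le C\Delta_t/a,\qquad\|z_t-y_t\|\le C\Delta_t.
\end{equation}
Indeed, if \eqref{rule} fails, then $z_t=x_t$ and $R_n(x_t)$ is below the quantity bounded in the lemma. If it holds, we use $R_n(z_t)\le R_m(z_t)$ and the bound on $\|z_t-x_t\|$.

By Lemma \ref{err} and \eqref{both}, $f_n(z_t)$ is within $C\Delta_t$ of $y_{t+1}\in\B$. So $\Pi$ has no effect, and
\begin{equation}\label{crude}
\|x_{t+1}-f(z_t)\|\le CR_n(z_t),\qquad\Delta_{t+1}\le C\Delta_t.
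\end{equation}
Call $t$ a \emph{correction} if \eqref{rule} holds at $x_t$, and a \emph{large correction} if, in addition, $R_n(x_t)>a\eps$. If $t$ is not a large correction, then either $z_t=x_t$ or, by \eqref{rule}, $\|z_t-x_t\|\le aR_n(x_t)\le a^2\eps\le\Delta_t/a$. Expand $f$ at $y_t$ and use \eqref{both}, \eqref{crude} and $\Delta_t^\gamma\le\Delta_t/a$. For such $t$, we obtain
\begin{equation}\label{lin}
\|x_{t+1}-y_{t+1}-\nabla f(y_t)(x_t-y_t)\|\le C\Delta_t/a.
\end{equation}

{\it Step 3: large corrections are rare.} For $t<\tau$ and $1\le j<n$, Lemma \ref{dist}(a,b) and \eqref{crude} give
\begin{equation}\label{grow}
R_{j+1}(x_{t+1})\le C\big(R_{j+1}(f(z_t))+R_n(z_t)\big)\le CR_j(z_t).
\end{equation}
Let $s_1<s_2<\dots$ be the corrections before $\tau$. Put $s_0=0$, $r_0=\eps$, and $r_i=\max(\eps,R_m(z_{s_i}))$ for $i\ge1$. Between corrections, $z_t=x_t$. We iterate \eqref{grow} from $j=m$, using $R_m(x_0)\le\eps$ and $m+T_*\le n$, and find
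\[
R_n(x_{s_i})\le C^{s_i-s_{i-1}}r_{i-1}.
\]
By \eqref{rule}, $r_i\le\max(\eps,R_n(x_{s_i})/a)$. Hence $r_i\le C^{s_i-s_{i-1}}r_{i-1}$ in all cases, and $r_i\le C^{s_i-s_{i-1}}r_{i-1}/a$ if the correction is large. Since $r_i\ge r_0$ for all $i$, the number $H$ of large corrections before $\tau$ satisfies $a^H\le C^{T_*}$. Therefore
\begin{equation}\label{H}
H\le CT_*/\log\log n=o(\log n).
\end{equation}

{\it Step 4: the growth rate.} Fix an integer $p\ge1$ and let $\varphi_p=\log(2\max(1,\|\nabla f^p\|))\ge0$. Suppose that the times $s,\dots,s+p-1$ precede $\tau$ and that none is a large correction. Then \eqref{lin} and \eqref{crude} give $\delta_{s+p}\le(\|\nabla f^p(y_s)\|+C^p/a)\Delta_s$. For large $n$, it follows that
\[
\Delta_{s+p}\le e^{\varphi_p(y_s)}\Delta_s.
\]
Let $T\le\tau$. Divide $\{0,\dots,T-1\}$ into blocks of length $p$ whose starting points lie in one residue class modulo $p$, leaving at most $2p$ times over. Choose the class with the smallest sum of $\varphi_p(y_s)$. On the leftover times, and on the at most $H$ blocks with a large correction, use \eqref{crude}. This gives
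\begin{equation}\label{prod}
\Delta_T\le a^3\eps\,C^{p(H+2)}\exp\Big(\frac1p\sum_{t<T}\varphi_p(y_t)\Big).
\end{equation}

Let $\alpha>0$ and $\eta'=\eta D\lambda/\beta$. The functions $\varphi_p/p$ are uniformly bounded, so (A3) implies $\int(\varphi_p/p-\lambda)_+\,d\mu\to0$ as $p\to\infty$. By Birkhoff's theorem, the time averages of $\varphi_p/p$ converge to a conditional expectation of this function. By the inequalities of Jensen and Markov, we can fix $p$ such that this limit is below $\lambda+\eta'$ with probability at least $1-\alpha$. Then
\[
Z=\sup_{T\ge0}\Big(\frac1p\sum_{t<T}\varphi_p(y_t)-(\lambda+\eta')T\Big)
\]
is finite with probability at least $1-\alpha$. By stationarity, its law does not depend on $n$. So, with probability at least $1-\alpha-o(1)$, both \eqref{good} and $Z\le\log\log n$ hold. On this event, \eqref{H}, \eqref{prod} and $e^{\eta'T_*}=O(n^\eta)$ yield
\[
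\delta_T\le n^{-\beta/D+5\eta}e^{\lambda T}\qquad\text{for all }T\le\tau.
\]
At $T=\tau$, the right side is at least $n^{-\eta}$, because $\delta_\tau>n^{-\eta}$ or $\tau=T_*$. For $T>\tau$ we therefore have $n^{-\beta/D+7\eta}e^{\lambda T}\ge n^\eta\ge3\ge\delta_T$. As $\alpha$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
In this proof, constants depend only on $\beta,b,D$.

\smallskip
{\it Step 1: a family of systems.} Let $k=\lceil D\rceil-1$. We work on the torus $(\R/\mathbf Z)^{1+k}$, whose points we write as $(x,y)$ with $x$ scalar. Let $\nu$ be the law of a point $y$ whose digit vectors in base $b$ are i.i.d., with full support and entropy $(D-1)\log b$. If $D=1$, there is no variable $y$. Let $\sigma$ be the product of Lebesgue measure and $\nu$.

Fix a smooth function $0\le\phi\le1$, supported in $(0,1)^{1+k}$ and equal to $1$ on $I=[1/4,3/4]^{1+k}$. For a $b$-adic cube $Q$, let $\phi_Q$ be its copy rescaled to $Q$. For a small $\kappa>0$ and independent fair bits $\omega_Q\in\{0,1\}$, define
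\[
g_\omega(x,y)=(bx+u_\omega(x,y),\,by),\qquad
u_\omega=\kappa\sum_{j\ge1}j^{-2}b^{-j\beta}\sum_{Q\text{ of side }b^{-j}}\omega_Q\phi_Q.
\]
The $C^\beta$ norm of $u_\omega$ is at most $C\kappa$. Thus $\|\nabla g_\omega\|\le b+C\kappa$. The circle maps $x\mapsto bx+u_\omega(x,y)$ have derivative at least $b-C\kappa\ge3/2$, and the logarithm of this derivative is uniformly $(\gamma-1)$-H\"older.

Let $\Gamma$ be a composition of $t\ge1$ such circle maps. The circle splits into $b^t$ arcs $V$, each mapped onto the whole circle by $\Gamma$. The image of $V$ after $i$ steps has length at most $(2/3)^{t-i}$. Summing the H\"older bounds, we see that $\log\Gamma'$ oscillates by at most $C$ on $V$. Hence $\Gamma'$ lies within a factor $C$ of $1/|V|$ there, and so does $\Gamma'-1\ge\Gamma'/3$. Summing over the arcs, we get two facts. The image of Lebesgue measure under $\Gamma$ has density in $[1/C,C]$, and
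\begin{equation}\label{ret}
{\rm Leb}\{x:{\rm dist}(\Gamma(x),x)\le r\}\le Cr\qquad\text{for all }r>0.
\end{equation}
As $\nu$ is invariant under $y\mapsto by$, the image of $\sigma$ under each $g_\omega^t$ lies between $\sigma/C$ and $C\sigma$. A weak limit of Ces\`aro averages of these images is an invariant measure $\mu_\omega$ with the same bounds. By the law of large numbers, the $b$-adic cube of side $b^{-j}$ containing a typical point has measure $b^{-j(D+o(1))}$.

Embed the torus in $\B\subset\R^d$ as a product of circles and apply \eqref{embed}. For small $\kappa$, we obtain systems satisfying (A1)--(A3) with $\lambda=\log b+\eta$. The embedding is bi-Lipschitz, so we continue on the torus. Since $\mu_\omega\ge\sigma/C$, it is enough to prove the bound when $X_1$ has law $\sigma$. We take such an $X_1$ independent of $\omega$.

\smallskip
{\it Step 2: the last point is in a new cube.} Let $\eta'>0$ be small, and let $j$ be the least integer such that $r=b^{-j}\le n^{-1/(D-2\eta')}$. Let $Q$ be the $b$-adic cube of side $r$ containing $X_{n+1}$. Consider the event
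\[
\mathcal E_n=\{\phi_Q(X_{n+1})=1\ \text{ and }\ X_i\notin Q\text{ for all }i\le n\}.
\]
For every $\omega$, the first condition has probability at least $\sigma(I)/C>0$. With probability tending to one, the projection of $Q$ on the variable $y$ has $\nu$-measure at most $r^{D-1-\eta'}$. If $n+1-i\ge j$, this projection is independent of the $b$-adic cube of side $r$ containing the $y$-coordinate of $X_i$. Given all the $y$-coordinates, the $x$-coordinates of $X_i$ and $X_{n+1}$ are within distance $r$ with probability at most $Cr$, by \eqref{ret} and the density bound. So the second condition fails with probability at most $C(nr^{D-\eta'}+jr)+o(1)=o(1)$. Thus $\Pr(\mathcal E_n)\ge1/C$ for large $n$.

\smallskip
{\it Step 3: two futures for one record.} On $\mathcal E_n$, flipping the bit $\omega_Q$ does not change $X_1,\dots,X_{n+1}$. The flip is therefore a measure preserving involution of $\mathcal E_n$. The two continuations of the record have the same $y$-coordinates. Lift their $x$-coordinates to $\R$, and let $e_T$ be the one for $\omega_Q=1$ minus the one for $\omega_Q=0$ after $T$ steps. With $\rho=\kappa j^{-2}r^\beta$, and since $0\le\phi\le1$,
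\[
e_1=\rho,\qquad(b-C\kappa)e_T\le e_{T+1}\le(b+C\kappa)e_T+\rho.
\]
It follows that $\rho(b-C\kappa)^{T-1}\le e_T\le\rho(b+C\kappa)^T$. Recall that $b^{T_n}\le n^{\beta/D}$. Choosing first $\eta'$ and then $\kappa$ small enough, we get, for large $n$,
\[
n^{-\beta/D-\eta/2}\,b^{T_n}\le e_{T_n}\le1/2.
\]
The forecast $\widehat X_n$ is the same for both systems. For at least one of them, its error is at least $n^{-\beta/D-\eta}b^{T_n}$. Averaged over $\omega$, the probability of such an error is thus at least $\Pr(\mathcal E_n)/2\ge1/C$ for all large $n$. By Fatou's lemma, there is a fixed $\omega$ for which its upper limit is at least $1/C$.
\end{proof}

\end{document}
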